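\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Ll}{{\mathcal L}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\so}{{\mathfrak{so}}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sp}{\mathrm{Spin}(7)}
\newcommand{\hk}{\mathbin{\lrcorner}}

\begin{document}

\title[Traces of Fr\"olicher-Nijenhuis brackets]{The trace of the Fr\"olicher-Nijenhuis bracket and the torsion of $G_2$- and $\Sp$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kawai, L\^e and Schwachh\"ofer proved that a $G_2$- or $\Sp$-structure is torsion-free at a point exactly when a Fr\"olicher-Nijenhuis bracket of its cross products vanishes there. We give a short proof. The trace of each bracket is a nonzero multiple of the exterior derivative of a structure form. Once this derivative vanishes, the bracket reduces to a single term which determines the torsion.
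\end{abstract}

\maketitle

\section{Introduction}

A $G_2$-structure on an oriented manifold $M^7$ is a $3$-form $\varphi$, and a $\Sp$-structure on an oriented manifold $M^8$ is a $4$-form $\Phi$, which in a suitable basis of each tangent space takes the standard form (\ref{eq:phi}) or (\ref{eq:Phi}). Either structure determines a Riemannian metric $g$ with Levi-Civita connection $\nabla$, and is called {\em torsion-free at $p$} if its form has zero covariant derivative at $p$. The possible types of torsion were classified by Fern\'andez and Gray \cite{FG} for $G_2$ and by Fern\'andez \cite{Fer} for $\Sp$.

Put $\psi:=\ast\varphi$. Raising an index of $\varphi$, $\psi$ and $\Phi$ produces the {\em cross products} $Cr\in\Om^2(M^7,TM^7)$, $\chi\in\Om^3(M^7,TM^7)$ and $P\in\Om^3(M^8,TM^8)$, cf.\ \cite{HL}:
\begin{gather*}
g(Cr(x,y),z)=\varphi(x,y,z),\qquad g(\chi(x,y,z),w)=\psi(x,y,z,w),\\
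g(P(x,y,z),w)=\Phi(x,y,z,w).
\end{gather*}
Vector valued forms carry the Fr\"olicher-Nijenhuis bracket $[\;,\;]^{FN}$ of \cite{FN}, which for an almost complex structure gives the Nijenhuis tensor up to a factor. The subject of this note is the following pair of results of Kawai, L\^e and Schwachh\"ofer \cite[Theorems 1.1 and 1.2]{KLS}.

\begin{theorem}\label{thm:G2}
For any $G_2$-structure $\varphi$ on $M^7$ and any point $p\in M^7$, each of the following conditions implies the other two.
\begin{enumerate}
\item $(\nabla\varphi)_p=0$.
\item $[Cr,\chi]^{FN}_p=0$.
\item $[\chi,\chi]^{FN}_p=0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:Spin}
For any $\Sp$-structure $\Phi$ on $M^8$ and any point $p\in M^8$, we have $(\nabla\Phi)_p=0$ if and only if $[P,P]^{FN}_p=0$.
\end{theorem}

They also show that in the case of $[Cr,\chi]^{FN}$ and $[P,P]^{FN}$ it is enough to test the component in $\Lambda^5_7\otimes TM$ or $\Lambda^6_7\otimes TM$, respectively. We recover this refinement as Theorem \ref{thm:pi7}.

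The only earlier proof known to us is the one in \cite{KLS}. It expands each bracket in the coefficients of the torsion, evaluates the terms by means of sixteen identities between invariant tensors, and inverts the resulting linear maps. We avoid this expansion by first taking traces:
\begin{equation}\label{eq:traces}
\begin{gathered}
\tr[Cr,\chi]^{FN}=-12\,d\varphi,\qquad \tr[\chi,\chi]^{FN}=-12\,d\psi,\\
\tr[P,P]^{FN}=-24\,d\Phi .
\end{gathered}
\end{equation}
So if a bracket vanishes at $p$, one of the structure forms is closed at $p$, and most terms of the bracket drop out. For $\chi$ and $P$, what remains is a derivation of the exterior algebra applied to $\nabla\psi$ or $\nabla\Phi$. This derivation is skew for the wedge pairing, which settles both cases at once. For $[Cr,\chi]^{FN}$, what remains is the wedge product of the torsion with $\psi$.

The general formula for the trace of a Fr\"olicher-Nijenhuis bracket is due to Michor and Schicketanz \cite[2.3]{MS}. The derivations we use are the structure operators of Verbitsky \cite{Ver}. For $G_2$ they were studied by Chan, Karigiannis and Tsang, and the identities (\ref{eq:id1}), (\ref{eq:id2}) below appear in \cite[Section 2.1]{CKT}, with the opposite orientation. We reprove what we need from these papers, so that only the definition of the bracket and some standard linear algebra of $G_2$ and $\Sp$ are quoted. In particular, we use no result of \cite{KLS}, nor the theorems of \cite{FG,Fer} that closedness of the structure forms implies their parallelism.

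Section \ref{sec:pre} contains the trace formula and a criterion for $4$-forms. Theorems \ref{thm:G2} and \ref{thm:Spin} are deduced in Sections \ref{sec:g2} and \ref{sec:spin}. Section \ref{sec:pi7}, which is not needed for them, treats the refinement and the classes of structures. The algebraic identities are checked in the appendix.

\section{Preliminaries}\label{sec:pre}

Repeated indices are summed, and $\imath_v$ denotes contraction with a vector $v$.

\subsection{The Fr\"olicher-Nijenhuis bracket and its trace}

In local coordinates, write $K\in\Om^k(M,TM)$ as $K^i\otimes\p_i$, and let $\imath_i:=\imath_{\p_i}$. Associated with $K$ are two derivations of $\Om^\ast(M)$,
\[
\imath_K:=K^i\wedge\imath_i,\qquad
\Ll_K:=\imath_Kd+(-1)^kd\,\imath_K=K^i\wedge\p_i+(-1)^k\,dK^i\wedge\imath_i,
\]
where $\p_i$ differentiates the coefficients of a form. The bracket of $K$ with $L\in\Om^l(M,TM)$ is defined by
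\begin{equation}\label{eq:FN}
\Ll_{[K,L]^{FN}}=\Ll_K\Ll_L-(-1)^{kl}\Ll_L\Ll_K,
\end{equation}
see \cite{FN} or \cite[Section 8]{KMS}. The {\em trace} of $K$ is the $(k-1)$-form $\tr K:=\imath_jK^j$.

\begin{lemma}[{\cite[2.3]{MS}}]\label{lem:trace}
If $\tr K=0$ and $\tr L=0$, then
\[
\tr[K,L]^{FN}=(-1)^{k-1}d(\imath_jK^i\wedge\imath_iL^j).
\]
\end{lemma}

\begin{proof}
Applying (\ref{eq:FN}) to the coordinate function $x^j$ shows that the $j$-th component of the bracket is $\Ll_KL^j-(-1)^{kl}\Ll_LK^j$. From $\imath_jL^j=0$ and $\imath_jd=\p_j-d\,\imath_j$ we get
\[
\imath_j\Ll_KL^j=\imath_jK^i\wedge\p_iL^j+(-1)^k\p_jK^i\wedge\imath_iL^j-(-1)^k(d\,\imath_jK^i)\wedge\imath_iL^j .
\]
Exchanging $K$ with $L$ and $i$ with $j$, and reordering the factors, gives
\[
(-1)^{kl}\imath_j\Ll_LK^j=(-1)^k\p_jK^i\wedge\imath_iL^j+\imath_jK^i\wedge\p_iL^j-\imath_jK^i\wedge d\,\imath_iL^j .
\]
Subtract the second equation from the first.
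\end{proof}

\subsection{The derivation associated with a form}

From now on $(M,g)$ is an oriented Riemannian $n$-manifold, and vectors are identified with $1$-forms. We let $(e_i)$ be an orthonormal basis of $T_pM$ with dual basis $(e^i)$, and put $\imath_i:=\imath_{e_i}$ and $\Lambda^r:=\Lambda^rT_p^\ast M$. Recall that for $\alpha\in\Lambda^r$,
\[
e^i\wedge\imath_i\alpha=r\alpha,\qquad \imath_i(e^i\wedge\alpha)=(n-r)\alpha,\qquad \ast(v\wedge\alpha)=(-1)^r\imath_v{\ast\alpha}.
\]
An $r$-form $\alpha$ defines a trace-free vector valued form and a derivation of degree $r-2$,
\[
\hat\alpha:=\imath_i\alpha\otimes e_i,\qquad D_\alpha:=\imath_{\hat\alpha}=\imath_i\alpha\wedge\imath_i .
\]
Thus $Cr=\hat\varphi$, $\chi=-\hat\psi$ and $P=-\hat\Phi$. On vectors, $D_\alpha v=\imath_v\alpha$. Since $\imath_j\imath_i\imath_j=0$, Lemma \ref{lem:trace} becomes
\begin{equation}\label{eq:tr}
\tr[\hat\alpha,\hat\beta]^{FN}=(-1)^{\deg\alpha}\,d(\imath_jD_\alpha\imath_j\beta).
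\end{equation}

For $K\in\Om^k(M,TM)$ and $v\in T_pM$, let $\la K,v\ra\in\Lambda^k$ be the inner product of $K_p$ with $v$. To compute it for a bracket, choose a function $f$ whose gradient $X$ satisfies $X_p=v$ and $(\nabla X)_p=0$, for instance a linear function of normal coordinates. Then $\Ll_Kf=\la K,v\ra$ at $p$, and $\Ll_{\hat\alpha}f=\imath_X\alpha$ near $p$. Hence, if $\hat\alpha$ and $\hat\beta$ have degrees $k$ and $l$, we have at $p$
\begin{equation}\label{eq:comp}
\begin{aligned}
\la[\hat\alpha,\hat\beta]^{FN},v\ra&=\Ll_{\hat\alpha}\imath_X\beta-(-1)^{kl}\Ll_{\hat\beta}\imath_X\alpha,\\
d\,\imath_X\alpha&=\nabla_v\alpha-\imath_vd\alpha .
\end{aligned}
\end{equation}

An endomorphism $A$ of $T_pM$ acts on forms by $A\cdot\alpha:=e^i\wedge\imath_{Ae_i}\alpha$, the derivative of $\exp(tA)^\ast\alpha$ at $t=0$. We identify $A\in\so(T_pM)$ with the $2$-form $\om=e^i\wedge Ae_i$. Then $\imath_v\om=2Av$, so that $D_\alpha\om=\pm2A\cdot\alpha$. This has two consequences.
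\begin{itemize}
\item[(D1)] A $2$-form $\om$ lies in the Lie algebra of the stabilizer of $\alpha_p$ if and only if $D_\alpha\om=0$.
\item[(D2)] If $\alpha$ has the same constant coefficients in some oriented orthonormal basis at every point, then $\nabla_v\alpha\in D_\alpha(\Lambda^2)$. Indeed, parallel transport to $p$ along a curve carries the values of $\alpha$ into the $SO(T_pM)$-orbit of $\alpha_p$, so $\nabla_v\alpha$ is tangent to this orbit.
\end{itemize}

\begin{lemma}\label{lem:skew}
If $\deg\alpha+\deg\mu+\deg\nu=n+2$, then $D_\alpha\mu\wedge\nu=\pm\mu\wedge D_\alpha\nu$. In particular, if $D_\alpha\nu=0$ and $\ast\nu$ lies in the image of $D_\alpha$, then $\nu=0$.
\end{lemma}

\begin{proof}
The form $\imath_i\alpha\wedge\mu\wedge\nu$ has degree $n+1$, so it is zero. Contracting with $e_i$ and summing gives $D_\alpha(\mu\wedge\nu)=0$, which is the first claim. If $\ast\nu=D_\alpha\mu$ and $D_\alpha\nu=0$, it yields $\ast\nu\wedge\nu=0$.
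\end{proof}

\subsection{A criterion for $4$-forms}

\begin{proposition}\label{prop:4form}
Let $n>4$ and $\Psi\in\Om^4(M)$. Suppose that there is a constant $c\neq0$ such that, for all $v\in TM$,
\begin{enumerate}
\item[(a)] $D_\Psi\imath_v\Psi=-c\,v\wedge\Psi$,
\item[(b)] $\ast\nabla_v\Psi$ lies in the image of $D_\Psi$.
\end{enumerate}
Then
\begin{align}
\label{eq:4tr}\tr[\hat\Psi,\hat\Psi]^{FN}&=-c(n-4)\,d\Psi,\\
\label{eq:4comp}\tfrac12\la[\hat\Psi,\hat\Psi]^{FN},v\ra&=D_\Psi(\nabla_v\Psi-\imath_vd\Psi)-c\,v\wedge d\Psi,
\end{align}
and $[\hat\Psi,\hat\Psi]^{FN}_p=0$ if and only if $(\nabla\Psi)_p=0$.
\end{proposition}

\begin{proof}
Equation (\ref{eq:4tr}) follows from (\ref{eq:tr}) and (a). By (\ref{eq:comp}) and (a), the left side of (\ref{eq:4comp}) is
\[
\Ll_{\hat\Psi}\imath_X\Psi=D_\Psi\,d\,\imath_X\Psi+c\,d(df\wedge\Psi),
\]
which at $p$ equals the right side. In particular, $(\nabla\Psi)_p=0$ makes the bracket vanish at $p$.

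Conversely, let the bracket vanish at $p$. Then $d\Psi_p=0$ by (\ref{eq:4tr}), so $D_\Psi\nabla_v\Psi=0$ for all $v\in T_pM$ by (\ref{eq:4comp}). Now (b) and Lemma \ref{lem:skew} give $\nabla_v\Psi=0$.
\end{proof}

\section{$G_2$-structures}\label{sec:g2}

\subsection{The structure forms and the torsion}

In a suitable oriented orthonormal basis, the forms of a $G_2$-structure are
\begin{equation}\label{eq:phi}
\begin{aligned}
\varphi&=e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356},\\
\psi&=e^{4567}+e^{2367}+e^{2345}+e^{1357}-e^{1346}-e^{1256}-e^{1247}.
\end{aligned}
\end{equation}
We quote three facts from \cite[Section 2]{Br05}. The stabilizers of $\varphi$ and $\psi$ in $GL(7,\R)$ are $G_2$ and $\pm G_2$, so both have Lie algebra $\g_2\subset\so(7)$. The group $G_2$ is transitive on orthonormal pairs of vectors. Finally, $\Lambda^2$ is the orthogonal sum of $\g_2$ and $\Lambda^2_7:=\{\imath_w\varphi\mid w\in T_pM\}$. By transitivity, the maps $w\mapsto\imath_w\varphi$ and $w\mapsto\imath_w\psi$ are injective.

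The following identities are verified in Lemma \ref{lem:ids}:
\begin{align}
\label{eq:id1}D_\varphi\psi&=0,&D_\varphi\imath_v\varphi&=-3\,\imath_v\psi,\\
\label{eq:id2}D_\varphi\imath_v\psi=D_\psi\imath_v\varphi&=-3\,v\wedge\varphi,&D_\psi\imath_v\psi&=-4\,v\wedge\psi .
\end{align}
By (D2), (D1) and (\ref{eq:id1}), $\nabla_v\varphi$ lies in $D_\varphi(\Lambda^2_7)=\{\imath_w\psi\mid w\in T_pM\}$. This gives the familiar {\em torsion endomorphism} $T$ of $T_pM$, cf.\ \cite{FG}:
\begin{equation}\label{eq:T}
\nabla_v\varphi=\imath_{Tv}\psi,\qquad \nabla_v\psi=\ast\nabla_v\varphi=-Tv\wedge\varphi .
\end{equation}

\subsection{The two brackets}

Theorem \ref{thm:G2} is the combination of the next two propositions.

\begin{proposition}
$[\chi,\chi]^{FN}_p=0$ if and only if $(\nabla\varphi)_p=0$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop:4form} to $\psi$. Condition (a) holds with $c=4$ by (\ref{eq:id2}), and (b) holds because $\ast\nabla_v\psi=\nabla_v\varphi=D_\psi(Tv)$.
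\end{proof}

\begin{proposition}
$[Cr,\chi]^{FN}_p=0$ if and only if $(\nabla\varphi)_p=0$.
\end{proposition}

\begin{proof}
Let $B:=[\hat\varphi,\hat\psi]^{FN}=-[Cr,\chi]^{FN}$. By (\ref{eq:tr}) and (\ref{eq:id2}),
\begin{equation}\label{eq:Btr}
\tr B=12\,d\varphi .
\end{equation}
By (\ref{eq:comp}), $\la B,v\ra=D_\varphi\,d\,\imath_X\psi-D_\psi\,d\,\imath_X\varphi+d(D_\varphi\imath_X\psi+D_\psi\imath_X\varphi)$. The last term is $-6\,d(df\wedge\varphi)$ by (\ref{eq:id2}), so
\begin{equation}\label{eq:Bcomp}
\la B,v\ra=D_\varphi(\nabla_v\psi-\imath_vd\psi)-D_\psi(\nabla_v\varphi-\imath_vd\varphi)+6\,v\wedge d\varphi .
\end{equation}
Hence $(\nabla\varphi)_p=0$ implies $B_p=0$.

Conversely, let $B_p=0$, and work at $p$. By (\ref{eq:Btr}) and (\ref{eq:T}) we have $0=d\varphi=e^i\wedge\imath_{Te_i}\psi=T\cdot\psi$, that is, $T\in\g_2$. The $2$-form $\tau:=e^i\wedge Te_i$ therefore satisfies
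\[
\imath_v\tau=2Tv,\qquad D_\varphi\tau=0,\qquad d\psi=-\tau\wedge\varphi .
\]
Differentiating $\imath_i\varphi\wedge\imath_i\psi=0$ gives $D_\psi\nabla_v\varphi=-D_\varphi\nabla_v\psi$. So (\ref{eq:Bcomp}) reduces to
\[
0=D_\varphi(2\nabla_v\psi-\imath_vd\psi)=D_\varphi(\tau\wedge\imath_v\varphi)=-3\,\tau\wedge\imath_v\psi .
\]
It follows that $4\,\tau\wedge\psi=e^i\wedge\tau\wedge\imath_i\psi=0$, and then $2Tv\wedge\psi=\imath_v(\tau\wedge\psi)=0$ for all $v$. As $\ast(Tv\wedge\psi)=\imath_{Tv}\varphi$, we conclude that $T=0$.
\end{proof}

\section{$\Sp$-structures}\label{sec:spin}

In a suitable oriented orthonormal basis $e_0,\dots,e_7$, a $\Sp$-structure is the self-dual form
\begin{equation}\label{eq:Phi}
\Phi=e^0\wedge\varphi+\psi,
\end{equation}
with $\varphi$ and $\psi$ as in (\ref{eq:phi}). Its stabilizer $\Sp\subset SO(8)$ is transitive on the unit sphere, with isotropy group $G_2$ at $e_0$ \cite{Br87}. By Lemma \ref{lem:ids},
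\begin{equation}\label{eq:id3}
D_\Phi\imath_v\Phi=-6\,v\wedge\Phi .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:Spin}]
Apply Proposition \ref{prop:4form} to $\Phi$. Condition (a) is (\ref{eq:id3}), and (b) holds because $\ast\nabla_v\Phi=\nabla_v\Phi\in D_\Phi(\Lambda^2)$ by (D2).
\end{proof}

Note that (\ref{eq:4tr}) and (\ref{eq:Btr}) also establish (\ref{eq:traces}).

\section{The $7$-dimensional components and the classes of structures}\label{sec:pi7}

Here we treat both geometries together, writing
\[
(n,\g,\Theta,B)=(7,\g_2,\varphi,-[Cr,\chi]^{FN})\quad\mbox{or}\quad(8,\mathfrak{spin}(7),\Phi,-\tfrac12[P,P]^{FN}).
\]
Let $\Lambda^2_7:=\g^\perp\subset\Lambda^2$ and $\Lambda^{n-2}_7:=\ast\Lambda^2_7$. We write $\pi_7$ for the orthogonal projection onto either space, and apply it to the form part of $B$.

\begin{theorem}[\cite{KLS}]\label{thm:pi7}
The structure $\Theta$ is torsion-free at $p$ if and only if $\pi_7(B_p)=0$.
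\end{theorem}

\begin{proof}
By Theorems \ref{thm:G2} and \ref{thm:Spin}, we need only show that $\pi_7(B_p)=0$ implies $B_p=0$. Let $\alpha$ be one of the structure forms. By (D1) and Lemma \ref{lem:skew}, an $(n-2)$-form in the image of $D_\alpha$ has zero wedge product with all of $\g$, so it lies in $\Lambda^{n-2}_7$. Put $\beta:=d\Theta_p\in\Lambda^{n-3}$. In both geometries, (\ref{eq:traces}), (\ref{eq:4comp}) and (\ref{eq:Bcomp}) then say that
\[
\tr B_p=12\beta,\qquad \la B,v\ra-6\,v\wedge\beta\in\Lambda^{n-2}_7 .
\]
If $\pi_7(B_p)=0$, the second relation gives
\begin{equation}\label{eq:Brest}
\la B,v\ra=6\,v\wedge\beta-6\,\pi_7(v\wedge\beta).
\end{equation}
Taking the trace yields $12\beta=18\beta-6\,\imath_i\pi_7(e^i\wedge\beta)$, that is, $\imath_i\pi_7(e^i\wedge\beta)=\beta$. The Hodge dual of this equation is $e^i\wedge\pi_7(\imath_i\gamma)=\gamma$ for the $3$-form $\gamma:=\ast\beta$. By Lemma \ref{lem:Q}, its only solution is $\gamma=0$. So $B_p=0$ by (\ref{eq:Brest}).
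\end{proof}

\begin{remark}
The description in \cite{KLS} of the $16$ classes of $G_2$-structures and the $4$ classes of $\Sp$-structures follows as well. By (\ref{eq:4comp}) and (\ref{eq:Bcomp}), the tensors $\pi_7(B_p)$ and $[\chi,\chi]^{FN}_p$ are equivariant linear functions of $(\nabla\Theta)_p\in T_p^\ast M\otimes D_\Theta(\Lambda^2)$. Every element of this space occurs, as one sees by rotating the constant structure on $\R^n$ by $\exp(x^iA_i)$ with $A_i\in\so(n)$. So these linear maps are injective by Theorems \ref{thm:G2} and \ref{thm:pi7}. They are isomorphisms, since source and target have dimension $7n$. Hence an isotypic component of the torsion vanishes exactly when the matching component of $\pi_7(B_p)$, or of $[\chi,\chi]^{FN}_p$, does.
\end{remark}

\section{Appendix}

We work in $\R^8=\R e_0\oplus\R^7$ with the forms (\ref{eq:phi}) and (\ref{eq:Phi}). The index $i$ runs from $1$ to $7$, and $a$ from $0$ to $7$.

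\begin{lemma}\label{lem:ids}
The identities (\ref{eq:id1}), (\ref{eq:id2}) and (\ref{eq:id3}) hold.
\end{lemma}

\begin{proof}
With $\om:=e^{23}+e^{45}+e^{67}$ we have $\varphi=e^1\wedge\om+\rho$ and $\psi=\frac12\om^2+e^1\wedge\rho'$. Each monomial of $\rho$ and $\rho'$ takes one index from each of the pairs $23$, $45$, $67$, so $\om\wedge\rho=\om\wedge\rho'=0$. Thus for $v=e_1$, and by transitivity for every unit vector $v\in\R^7$,
\begin{equation}\label{eq:basic}
\imath_v\varphi\wedge\imath_v\psi=0,\quad
(\imath_v\varphi)^2=2(\psi-v\wedge\imath_v\psi),\quad
\varphi\wedge\imath_v\varphi=2\,v\wedge\psi .
\end{equation}
Summing the first two equations over a basis gives $D_\varphi\psi=D_\psi\varphi=0$ and $D_\varphi\varphi=6\psi$. Contracting these with $v$ gives $D_\varphi\imath_v\psi=D_\psi\imath_v\varphi$ and $D_\varphi\imath_v\varphi=-3\,\imath_v\psi$. This proves (\ref{eq:id1}).

Next, $D_\Phi=\varphi\wedge\imath_0-e^0\wedge D_\varphi+D_\psi$, whence
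\[
D_\Phi\imath_0\Phi=D_\Phi\varphi=-6\,e^0\wedge\psi=-6\,e^0\wedge\Phi .
\]
As $\Sp$ is transitive on the unit sphere, (\ref{eq:id3}) follows. For $v\in\R^7$ we have $\imath_v\Phi=\imath_v\psi-e^0\wedge\imath_v\varphi$, and (\ref{eq:id3}) reads
\[
D_\psi\imath_v\psi-\varphi\wedge\imath_v\varphi-e^0\wedge(D_\varphi\imath_v\psi+D_\psi\imath_v\varphi)=-6\,v\wedge\psi+6\,e^0\wedge v\wedge\varphi .
\]
Comparing the terms with and without $e^0$, and using the last equation of (\ref{eq:basic}), we obtain (\ref{eq:id2}).
\end{proof}

The remaining lemma is used only in Section \ref{sec:pi7}.

\begin{lemma}\label{lem:Q}
For $n=7$ and $n=8$, the endomorphism $Q$ of $\Lambda^3\R^n$ which sends $\gamma$ to $\sum_r e^r\wedge\pi_7(\imath_r\gamma)$, summed over an orthonormal basis, does not have the eigenvalue $1$.
\end{lemma}

\begin{proof}
For a $2$-form $\om$ and a $4$-form $\Psi$ put $\om\hk\Psi:=\ast(\om\wedge\ast\Psi)$, so that $e^{rs}\hk\Psi=\imath_s\imath_r\Psi$. The maps $\om\mapsto\om\hk\psi$ and $\om\mapsto\om\hk\Phi$ act on $\g$ as $-1$, and on $\Lambda^2_7$ as $2$ and $3$, respectively; see \cite[Section 2]{Br05} and \cite[Theorem 9.8]{SW}. Thus $\pi_7\om=\frac13(\om+\om\hk\psi)$ for $n=7$, and $\pi_7\om=\frac14(\om+\om\hk\Phi)$ for $n=8$.

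We claim that for all $\gamma\in\Lambda^3\R^8$,
\begin{equation}\label{eq:cayley}
e^a\wedge\big((\imath_a\gamma)\hk\Phi\big)=-\gamma+\la\gamma,\imath_a\Phi\ra\,\imath_a\Phi .
\end{equation}
By the transitivity properties quoted above, $\Sp$ is transitive on orthonormal triples, so it suffices to take $\gamma=e^{012}$. The left side is then
\begin{multline*}
e^0\wedge(e^{03}-e^{47}-e^{56})+e^1\wedge(e^{13}-e^{46}+e^{57})+e^2\wedge(e^{23}+e^{45}+e^{67})\\
=-e^{012}-\imath_3\Phi,
\end{multline*}
and this is the right side, since $\la e^{012},\imath_a\Phi\ra=-\delta_{a3}$.

For $n=8$ we use (\ref{eq:cayley}) as it stands. For $n=7$ we take $\gamma\in\Lambda^3\R^7$ and discard the terms containing $e^0$. The result is
\begin{align*}
Q\gamma&=\tfrac12\gamma+\tfrac14\la\gamma,\imath_a\Phi\ra\,\imath_a\Phi&&(n=8),\\
Q\gamma&=\tfrac23\gamma+\tfrac13\la\gamma,\varphi\ra\,\varphi+\tfrac13\la\gamma,\imath_i\psi\ra\,\imath_i\psi&&(n=7).
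\end{align*}
By (\ref{eq:phi}) and (\ref{eq:Phi}), the forms $\imath_a\Phi$ are mutually orthogonal with squared norm $7$. Likewise $\varphi$ and the $\imath_i\psi$ are mutually orthogonal, with squared norms $7$ and $4$. So the eigenvalues of $Q$ are $\frac12,\frac94$ for $n=8$, and $\frac23,3,2$ for $n=7$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Br87} R.~L.~Bryant, {\em Metrics with exceptional holonomy}, Ann. of Math. 126 (1987), 525--576.

\bibitem{Br05} R.~L.~Bryant, {\em Some remarks on $G_2$-structures}, Proceedings of the G\"okova Geometry-Topology Conference 2005, 75--109; arXiv:math/0305124.

\bibitem{CKT} K.~F.~Chan, S.~Karigiannis and C.~C.~Tsang, {\em The $\Ll_B$-cohomology on compact torsion-free $G_2$ manifolds and an application to `almost' formality}, arXiv:1801.06410.

\bibitem{Fer} M.~Fern\'andez, {\em A classification of Riemannian manifolds with structure group $\Sp$}, Ann. Mat. Pura Appl. 143 (1986), 101--122.

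\bibitem{FG} M.~Fern\'andez and A.~Gray, {\em Riemannian manifolds with structure group $G_2$}, Ann. Mat. Pura Appl. 132 (1982), 19--45.

\bibitem{FN} A.~Fr\"olicher and A.~Nijenhuis, {\em Theory of vector-valued differential forms. Part I}, Indag. Math. 18 (1956), 338--359.

\bibitem{HL} R.~Harvey and H.~B.~Lawson, {\em Calibrated geometries}, Acta Math. 148 (1982), 47--157.

\bibitem{KLS} K.~Kawai, H.~V.~L\^e and L.~Schwachh\"ofer, {\em The Fr\"olicher-Nijenhuis bracket and the geometry of $G_2$- and $\Sp$-manifolds}, Ann. Mat. Pura Appl. 197 (2018), 411--432; arXiv:1605.01508.

\bibitem{KMS} I.~Kol\'a\v{r}, P.~W.~Michor and J.~Slov\'ak, {\em Natural Operations in Differential Geometry}, Springer, 1993.

\bibitem{MS} P.~W.~Michor and H.~Schicketanz, {\em A cohomology for vector valued differential forms}, Ann. Global Anal. Geom. 7 (1989), 163--169; arXiv:math/9201255.

\bibitem{SW} D.~A.~Salamon and T.~Walpuski, {\em Notes on the octonions}, arXiv:1005.2820.

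\bibitem{Ver} M.~Verbitsky, {\em Manifolds with parallel differential forms and K\"ahler identities for $G_2$-manifolds}, arXiv:math/0502540.

\end{thebibliography}

\end{document}
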